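\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\title{On compact subvarieties of flag domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\def\Sym{\operatorname{Sym}}
\def\PP{\mathbb P}
\def\CC{\mathbb C}
\def\QQ{\mathbb Q}
\def\g{\mathfrak g}
\def\fk{\mathfrak k}
\def\fs{\mathfrak s}
\def\fp{\mathfrak p}
\def\fb{\mathfrak b}
\def\fu{\mathfrak u}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\maketitle

\begin{abstract}
A flag domain $D\subset G/Q$ contains a homogeneous base cycle $C_0$, and no compact subvariety of $D$ has dimension greater than $q=\dim C_0$. Domains with compact isotropy, such as period domains, are studied here. It is shown that every irreducible compact $q$-dimensional subvariety of $D$ is a $G$-translate of $C_0$ if and only if $D$ belongs to none of four explicit classes. No assumption is made on the degree, the singularities or the deformation class of the subvariety. For nonexceptional $D$ this describes the entire Barlet space of $q$-cycles in terms of the group. The proof uses the Hodge index theorem to move a subvariety from one flag domain to an adjacent one.
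\end{abstract}

\section{Background and notation}\label{background}

In what follows $G$ is a simply connected complex simple Lie group and $G_0\subset G$ is a connected noncompact real form with a compact Cartan subgroup $T_0$. Let $K_0\supset T_0$ be maximal compact, let $K$ be its complexification, and write $\g=\fk\oplus\fs$ for the complexified Cartan decomposition.

A \emph{flag domain} is an open $G_0$-orbit $D$ in a flag manifold $G/Q$. It has the form $G_0/L_0$, where $L_0$ is the centralizer of a subtorus of $T_0$. Its \emph{base cycle} $C_0=K_0/(K_0\cap L_0)$ is a $K$-orbit and a deformation retract of $D$ (see \cite{W,FHW}). Put $q:=\dim_\CC C_0$. A subvariety of a projective manifold is never homologous to zero, so compact subvarieties of $D$ have dimension at most $q$. The irreducible ones of dimension $q$ will be called \emph{maximal}. A compact $q$-cycle in $D$ is homologous to $kC_0$ for some integer $k$, its \emph{degree}.

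Our subject is the case where $L_0$ is compact. These are the domains of Griffiths and Schmid (\cite{GS}) which occur in Hodge theory. The preimage of such a domain in the manifold $Z$ of Borel subgroups is a flag domain $G_0/T_0$. Taking preimages is a bijection on maximal subvarieties (see Lemma~\ref{fibers}) and on translates of the base cycle. We may therefore work in $Z$.\\

A root is \emph{compact} or \emph{noncompact} according to whether its root space lies in $\fk$ or in $\fs$. Fix a positive system $\Delta_c^+$ for $K$, and let $B_K\subset K$ be the Borel subgroup with roots $-\Delta_c^+$. A \emph{chamber} is a positive system $\Psi\supset\Delta_c^+$ for $G$. Its set of simple roots is denoted by $\Pi$ and numbered as in Bourbaki. The Borel subgroup $B_\Psi$ with roots $-\Psi$ is a point $z_\Psi\in Z$, and the flag domains in $Z$ are the orbits
\[
D_\Psi:=G_0(z_\Psi).
\]
All of their base cycles are identified with $C:=K/B_K$.

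For $S\subset\Pi$ let $P_S\supset B_\Psi$ be the associated parabolic subgroup, $G_S$ its Levi factor, $K_S:=K\cap G_S$, and $p_S:Z\to G/P_S$ the projection. The fibers of $p_{\{\alpha\}}$ are the \emph{$\alpha$-lines}. In the same way $C$ has $\beta$-lines for every simple root $\beta$ of $K$. The line bundle $L_\lambda:=G\times_{B_\Psi}\CC_\lambda$ has degree $\langle\lambda,\alpha^\vee\rangle$ on $\alpha$-lines. We keep the symbol $L_\lambda$ for its pullbacks and write $\lambda$ for its first Chern class.

\begin{lemma}\label{fibers}
Let $Y\subset D_\Psi$ be maximal and $S\subset\Pi$. Then $d:=\dim p_S(Y)$ equals $\dim p_S(C_0)$, and all fibers of $Y\to p_S(Y)$ have pure dimension $q-d$. If $S$ consists of compact roots, then $Y$ is a union of fibers of $p_S$.
\end{lemma}
\begin{proof}
The image $p_S(D_\Psi)$ is a flag domain with base cycle $p_S(C_0)$. The fibers of $p_S|D_\Psi$ are copies of a flag domain of $G_0\cap G_S$, whose base cycle is a fiber of $p_S|C_0$. The upper bounds for the dimensions of the image and of the fibers of $Y$ thus add up to $q$, and both must be attained.
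\end{proof}

Two further facts will be used. First, the roots with prescribed coefficients on $\Pi\setminus S$, not all zero, span an irreducible $G_S$-module, and those of a given length among them form one orbit of the Weyl group of $G_S$ (\cite{ABS}). Second, if $Y$ is irreducible and $Y\to C$ is finite and surjective, then
\begin{equation}\label{nosections}
H^0(Y,L_\lambda)=0\quad\text{unless $\lambda$ is $K$-dominant.}
\end{equation}
Indeed, otherwise $Y$ is covered by curves on which $L_\lambda$ has negative degree.

\section{The main result}

We call $\Psi$, as well as every domain with compact isotropy whose preimage in $Z$ is $D_\Psi$, \emph{exceptional} in the following cases.
\begin{itemize}
\item[(I)] $G_0$ is of Hermitian type, and there are a highest weight $\lambda$ of the $K$-module $\fs$ and a simple root $\beta$ of $K$ with $\lambda\in\Psi$ and $s_\beta\lambda\notin\Psi$.
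\item[(II)] $G$ has rank at least two, and the noncompact simple roots are exactly those which are not orthogonal to the highest root.
\item[(III)] $G$ is of type $B_n$, and the noncompact simple roots are $\alpha_t$ and $\alpha_n$ for some $t<n$.
\item[(IV)] $G$ is of type $G_2$.
\end{itemize}
In case (II) the domain $D_\Psi$ fibers over the twistor space of a quaternionic symmetric space.

\begin{theorem}\label{main}
Let $D$ be a flag domain with compact isotropy. Every irreducible compact $q$-dimensional subvariety of $D$ is of the form $g(C_0)$ with $g\in G$ if and only if $D$ is not exceptional.
\end{theorem}

For period domains the exceptions can be read off from the Hodge numbers.

\begin{corollary}\label{period}
Let $D$ be the period domain of polarized Hodge structures with positive Hodge numbers $h=(h^{w,0},\dots,h^{0,w})$. All maximal subvarieties of $D$ are translates of $C_0$ if and only if $h$ has none of the forms
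\begin{gather*}
(2,b,2),\quad (1,b,b,1),\quad (a,1,1,a),\\
(1,1,b,1,1),\quad (a,b,1,b,a),\quad (a,1,b,b,1,a).
\end{gather*}
\end{corollary}

We now compare this with what is known about cycle spaces. Let $\mathcal T_D$ be the manifold of translates $g(C_0)$ contained in $D$. Its connected component $\mathcal M_D$ at $C_0$ was introduced by Wells and Wolf (\cite{WW}). It is either the bounded symmetric domain of $G_0$ or the Akhiezer--Gindikin domain $\mathcal U\subset G/K$ (\cite{FH,FHW}). Hong and Huckleberry proved that $\mathcal M_D$ is closed in the component of the Barlet space which contains it, and raised the problem of computing that component (\cite{HH}). Its tangent space at $C_0$ is calculated in Part IV of \cite{FHW}, and its Kobayashi hyperbolicity is studied in \cite{H}. These results concern deformations of $C_0$, which have degree one. Theorem~\ref{main} controls all components in all degrees.

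\begin{corollary}\label{barlet}
Let $D$ have compact isotropy and be nonexceptional, and let $\mathcal C_q^k(D)$ be the Barlet space of all compact $q$-cycles of degree $k$ in $D$. Then addition of cycles
\[
\Sym^k\mathcal T_D\longrightarrow\mathcal C_q^k(D)
\]
is a homeomorphism and is the normalization map. In particular, the connected component containing $kC_0$ has normalization $\Sym^k\mathcal M_D$.
\end{corollary}
\begin{proof}
Let $\overline{\mathcal M}$ be the closure of the $G$-orbit of $C_0$ in the Chow variety of $G/Q$. Addition is a finite morphism on $\Sym^k\overline{\mathcal M}$. A cycle in $\overline{\mathcal M}$ which lies in $D$ has degree one, so it is reduced and irreducible, and belongs to $\mathcal T_D$ by Theorem~\ref{main}. Hence the map in the statement is finite. It is bijective by the same theorem, and its source is normal.
\end{proof}

The closest analogue of Theorem~\ref{main} is the Schur rigidity of Schubert varieties (see \cite{Br,RT,HM,LSY,DL}), where the hypothesis is purely homological. Base cycles are in general not Schubert varieties, and here the homology class does not suffice. For example, the base cycle of $SO(2n,1)$ in the manifold of isotropic $n$-planes $F\subset\CC^{2n+1}$ is a component of $\{F\subset v^\perp\}$ with $v$ nonisotropic. It is homologous to $\{F\ni v'\}$ with $v'$ isotropic, which is not one of its $G$-translates. We do not treat domains with noncompact isotropy, and we do not list all maximal subvarieties of the exceptional domains.\\

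The main tool is a way of changing the chamber. By a \emph{maximal map} we mean a finite holomorphic map $f:Y\to D_\Psi$, where $Y$ is a normal irreducible projective variety of dimension $q$. Let $\mu\in\Pi$ be noncompact. Then $\Psi':=s_\mu\Psi$ is again a chamber. The $\mu$-line through a point of $D_\Psi$ consists of a disk in $D_\Psi$, a disk in $D_{\Psi'}$, and a circle.

A \emph{$\mu$-splitting} of $f$ is a holomorphic map $f':Y\to Z$ such that, for all $y$, the points $f(y)$ and $f'(y)$ are distinct and lie on one $\mu$-line. The splittings are the sections of an affine bundle modeled on $L_{-\mu}$, whose class we denote by
\[
e_\mu(f)\in H^1(Y,L_{-\mu}).
\]
The pair $(f,f')$ is a map to $G/(B_\Psi\cap B_{\Psi'})$. Thus the bundles $L_\lambda$ on $Y$ defined by $(f,\Psi)$ and by $(f',\Psi')$ agree, and in particular $f'$ is finite. If $f'(Y)\subset D_{\Psi'}$, we say that the maximal map $f'$ arises from $f$ by \emph{crossing} $\mu$. Finally put
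\[
c(\mu):=\#\{\text{roots }\alpha\text{ of }G_{\Pi\setminus\{\mu\}}:\ \langle\alpha,\mu\rangle<0,\ s_\mu\alpha\text{ is compact}\}.
\]

\begin{theorem}\label{crossing}
Let $f:Y\to D_\Psi$ be a maximal map and let $\mu\in\Pi$ be noncompact.
\begin{itemize}
\item[(a)] If $c(\mu)\geq2$, then $f$ has a $\mu$-splitting.
\item[(b)] If $c(\mu)\geq1$, then every $\mu$-splitting of $f$ has values in $D_{\Psi'}$.
\end{itemize}
\end{theorem}

This is proved in \S\ref{walls}, where we also show that repeated crossings lead to a chamber with only one noncompact simple root. Theorem~\ref{main} is then deduced for Hermitian $G_0$ in \S\ref{hermitian} and for the other groups in \S\ref{nonhermitian}. Corollary~\ref{period} is verified at the end of \S\ref{nonhermitian}.

\section{Crossing walls}\label{walls}

\subsection{Construction of splittings}

We use the Lefschetz theorem of Goresky and MacPherson (\cite[II.1.1]{GM}) in the following form. \emph{If $U$ is a smooth connected variety of dimension $n$, if $\phi:U\to\PP^N$ has finite fibers, and if $\Lambda$ is a general linear subspace of codimension $n-2$, then $H^2(U,\QQ)\to H^2(\phi^{-1}\Lambda,\QQ)$ is injective.} It serves to produce a contracted divisor from the equality case of the Hodge index theorem. That principle goes back to Luo (\cite{L}).

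Let $\omega$ be the fundamental weight of $\mu$ and $\omega':=s_\mu\omega=\omega-\mu$. Both are $K$-dominant. For a $K$-dominant weight $\lambda$ let $\nu(\lambda)$ be the number of $\beta\in\Delta_c^+$ with $\langle\lambda,\beta\rangle>0$. This is the dimension of the image of $C$ under the map defined by $L_\lambda$. Substituting $\beta=s_\mu\alpha$ gives
\[
c(\mu)=d-\nu(\omega'),\qquad\text{where } d:=\nu(\omega+\omega').
\]

Let $V$ be the irreducible $G$-module with lowest weight $-\omega$. The Cartan involution is conjugation by an element of $T_0$. Twisting a unitary structure by this element gives a $G_0$-invariant Hermitian form $h$ on $V$ for which the weight spaces are orthogonal, $V_{-\omega}$ is positive and $V_{-\omega'}$ is negative. The stabilizer of the flag $V_{-\omega}\subset V_{-\omega}\oplus V_{-\omega'}$ is $P_S$, where $S$ consists of the simple roots orthogonal to $\omega$ and $\omega'$. Let $W$ be the normalization of $p_Sf(Y)$. By Lemma~\ref{fibers}, $\dim W=d$ and the fibers of $Y\to W$ have dimension $q-d$. Since $p_S(D_\Psi)$ retracts to $p_S(C_0)$,
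\begin{equation}\label{nilpotent}
(\omega')^{\,d-c(\mu)+1}=0\quad\text{in }H^*(W,\QQ).
\end{equation}

On $W$ we have subbundles $L\subset F\subset V\otimes\mathcal O$ with $L=L_{-\omega}$ and $F/L=L_{-\omega'}$. Here $L$ is positive and $F$ has signature $(1,1)$. A $\mu$-splitting is the same as a holomorphic complement to $L$ in the pullback of $F$ to $Y$. It has values in $D_{\Psi'}$ exactly when this complement is negative.

Let $X:=\PP(F)$ be the bundle of lines in $F$, let $X^+$ and $X^-$ be the disk bundles of positive and of negative lines, and let $\phi:X\to\PP(V)$ be the natural map.

\begin{lemma}\label{null}
The class $\omega+\omega'$ is ample on $W$, and the fibers of $\phi$ over $h$-isotropic lines are finite.
\end{lemma}
\begin{proof}
The fibers of the map from $p_Sf(Y)$ to the Grassmannian of planes in $V$ are compact subvarieties of disks, hence finite. So $\det F^*$ is ample. Suppose that an isotropic vector $v\neq0$ lies in $F$ along a compact curve in $W$. Since $h|F$ is nondegenerate, $h(\cdot,v)$ trivializes $F/\CC v$ on this curve. Then $\det F$ is trivial on it, which is impossible.
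\end{proof}

\noindent{\it Proof of Theorem~\ref{crossing}.} We begin with (b). A complement $L'$ is isomorphic to $L_{-\omega'}$. By (\ref{nilpotent}) the map $Y\to\PP(V)$ which it defines has image of dimension less than $d$. Its fibers therefore have dimension greater than $q-d$, and are not contracted to finite sets in $W$. By Lemma~\ref{null} no line $L'_y$ is isotropic. If $L'$ were positive, then $h$ would give a $C^\infty$-isomorphism $L\cong L'$, and $(\omega+\omega')^d=(2\omega')^d$ would vanish on $Y$. This contradicts the ampleness of $\omega+\omega'$ on $W$. Thus $L'$ is negative.

For (a) it is enough to find a compact divisor $E\subset X^-$. Such an $E$ is finite over $W$ and lies in the affine bundle $X\setminus\PP(L)$. Since $W$ is normal, the fiberwise barycenter of $E$ is a holomorphic section of this bundle.

Choose a projective resolution $\tilde W\to W$ and put $\tilde X:=X\times_W\tilde W$. By Lemma~\ref{null} the map $\tilde\phi:\tilde X\to\PP(V)$ is generically finite. Let $H$ be its hyperplane class and $\xi:=H-\omega$. The relation $(H-\omega)(H-\omega')=0$, together with (\ref{nilpotent}) and $c(\mu)\geq 2$, gives
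\[
\xi H^{d-1}=\xi(\omega')^{d-1}=0.
\]
The preimage $\Sigma$ of a general linear subspace of codimension $d-1$ is a smooth irreducible surface on which $H^2>0$ and $\xi H=\xi^2=0$. By the Hodge index theorem $\xi$ vanishes in $H^2(\Sigma,\QQ)$. Let $U\subset\tilde X$ be the Zariski open set of points which are isolated in their $\tilde\phi$-fibers. By the Lefschetz theorem $\xi|U=0$. Consequently
\begin{equation}\label{xi}
\xi=\sum a_i[E_i],\qquad a_i\in\QQ,
\end{equation}
where the $E_i$ are the divisorial components of $\tilde X\setminus U$.

Each $E_i$ is either the preimage of an exceptional divisor of $\tilde W\to W$, or is mapped onto a divisor in $X$. In the second case every point of this divisor lies on a positive-dimensional fiber of $\phi$. By Lemma~\ref{null} the divisor is then contained in $X^+$ or in $X^-$.

Suppose that $X^-$ never occurs. Pull (\ref{xi}) back to $\tilde W$ by the $C^\infty$-section $L^\perp$, on which $H=\omega'$. The divisors over $X^+$ contribute nothing, so $\omega'-\omega$ is a combination of exceptional divisors of $\tilde W\to W$. Its product with every monomial of degree $d-1$ in $\omega,\omega'$ is therefore zero. Thus all the numbers $\omega^i(\omega')^{d-i}$ are equal to $(\omega')^d=0$, contrary to $(\omega+\omega')^d>0$. \qed\\

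The next lemma carries information back across a wall. Let $\fp$ be zero or, if $G_0$ is Hermitian, one of the two irreducible summands of $\fs$. Put $R:=K\exp\fp$. Then $R\cap B_\Psi=B_K\exp(\fp\cap\fb_\Psi)$, and the orbit
\begin{equation}\label{bundle}
R(z_\Psi)=K\times_{B_K}\fp/(\fp\cap\fb_\Psi)
\end{equation}
is a vector bundle over $C$. The bundles $L_\lambda$ on it are pulled back from $C$.

\begin{lemma}\label{back}
Let $f'$ arise from $f$ by crossing $\mu$, and assume that $\g_\mu\subset\fp$ or that $\mu$ is not $K$-dominant. If $f'(Y)\subset gR(z_{\Psi'})$, then $f(Y)\subset gR(z_\Psi)$.
\end{lemma}
\begin{proof}
The group $\exp\g_\mu$ acts transitively on the complement of $z_{\Psi'}$ in the $\mu$-line through $z_\Psi$. This settles the case $\g_\mu\subset\fp$. Otherwise $R\cap B_{\Psi'}\subset B_\Psi$, so there is an equivariant map $gR(z_{\Psi'})\to gR(z_\Psi)$. Let $f_0$ be its composition with $f'$. Both $f$ and $f_0$ are $(-\mu)$-splittings of $f'$, and hence differ by a section of $L_\mu$. By (\ref{bundle}), $f'$ induces a finite surjective map $Y\to C$. So $f=f_0$ by (\ref{nosections}).
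\end{proof}

\subsection{Sequences of crossings}\label{sequences}

Call a node of the Dynkin diagram \emph{black} if its simple root is noncompact. Crossing $\mu$ leaves $\mu$ black and changes the color of those neighbors $\alpha$ for which $\langle\alpha,\mu^\vee\rangle$ is odd. These are the familiar moves on Vogan diagrams (\cite{CH}). By the theorem of Borel and de Siebenthal (\cite[Theorem 6.96]{Kn}) some sequence of them leads to a single black node. We must get there using only the moves which Theorem~\ref{crossing} permits.

\begin{proposition}\label{path}
If $\Psi$ is not exceptional, then a finite, possibly empty, sequence of crossings transforms any maximal map $f:Y\to D_\Psi$ into a maximal map whose chamber has exactly one black node.
\end{proposition}
\begin{proof}
We always stop at the first such chamber.

\emph{Types $A$, $D$, $E$.} Here $c(\mu)$ is a sum over the components $\Gamma$ of $\Pi\setminus\{\mu\}$. If $\alpha_0\in\Gamma$ is the neighbor of $\mu$, then $\Gamma$ contributes the number of noncompact roots supported in $\Gamma$ with coefficient $1$ at $\alpha_0$. This number is positive if $\Gamma$ has a black node. If $\Gamma$ is not a chain with end $\alpha_0$, then four distinct roots with coefficient $1$ at $\alpha_0$ satisfy a relation $\alpha+\alpha'=\alpha''+\alpha'''$. By Weyl group transitivity every such root occurs in such a relation, so by parity the contribution is not $1$.

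Suppose now that $c(\mu)\leq1$ and that $\mu$ is not the only black node. It follows that there is a chain $\gamma_1,\dots,\gamma_j=\mu$ such that $\{\gamma_1,\dots,\gamma_{j-1}\}$ is a component of $\Pi\setminus\{\mu\}$ and the set of black nodes is one of
\[
J_0=\{\gamma_1,\mu\},\qquad J_i=\{\gamma_i,\gamma_{i+1},\mu\}\quad(1\leq i\leq j-2).
\]
Crossing $\gamma_{i+1}$ transforms $J_i$ into $J_{i+1}$, or into a single node if $i=j-2$. For $i\geq1$ there are black nodes on both sides of $\gamma_{i+1}$, so $c(\gamma_{i+1})\geq2$. For $i=0$ we have $c(\gamma_1)\geq2$ unless the diagram is a chain in which exactly the two ends are black. That is case (II).

We follow a sequence of moves given by Borel and de Siebenthal as long as $c\geq2$. If we are stopped, we are at some $J_i$ and finish as above. Should this be the chain with black ends, then it is not the initial chamber. The preceding chamber is then of the form $J_1$, and we finish from there.

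\emph{Type $B_n$ and $Sp(p,n-p)$.} In the usual coordinates $e_1,\dots,e_n$ adapted to $\Psi$ there are signs $\epsilon_i$ such that $e_i\pm e_j$ is compact exactly when $\epsilon_i=\epsilon_j$. In type $B_n$ the root $e_i$ is compact exactly when $\epsilon_i=+$, and for $Sp(p,n-p)$ all $2e_i$ are compact. Crossing $\mu=e_i-e_{i+1}$ interchanges two signs, and $c(\mu)$ counts the compact roots among
\begin{equation}\label{list}
e_j-e_{i+1}\ \ (j<i),\qquad e_i\pm e_j\ \ (j>i+1),\qquad e_i\text{ or }2e_i.
\end{equation}
Thus $(+,-)$ may be replaced by $(-,+)$ unless the whole sequence is $+\cdots+-\cdots-$. This sequence is exceptional in type $B_n$, has one black node for $Sp(p,n-p)$, and is never the result of such a replacement. From any other sequence we reach $-\cdots-+\cdots+$, which has one black node. Note that in type $B_n$ no short root is crossed.

\emph{$Sp(2n,\mathbb R)$.} Now there are signs $\epsilon_i$ such that the compact roots are those annihilated by the linear form $\zeta$ with $\zeta(e_i)=\epsilon_i$. If all signs agree there is one black node. The long weights $2\epsilon_ie_i$ of the summand $\{\zeta=2\}$ of $\fs$ form a chain $\lambda>s_\beta\lambda>\cdots$. Those in $\Psi$ form an initial segment, whose length is the number $r$ of plus signs. The other summand behaves in the same way. So for $n\geq2$ case (I) occurs exactly when one of the signs occurs just once.

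We may therefore assume that $r\geq2$ and $\epsilon_n=-$. Then $c(2e_n)=r$, and crossing $2e_n$ changes $\epsilon_n$ to $+$. From then on $r\geq3$. By (\ref{list}), replacing $(-,+)$ by $(+,-)$ is a crossing with $c\geq r-1\geq2$. In this way all minus signs are moved to the end and changed. Note that every crossed root has $\zeta=-2$.

\emph{Type $F_4$.} Writing roots by their coefficients, $c(\alpha_k)$ counts the compact roots in the $k$-th row below.
\[
\begin{array}{ll}
k=1:& 1100,\ 1110,\ 1120,\ 1111,\ 1121,\ 1122\\
k=2:& 1100,\ 0110,\ 0111\\
k=3:& 0120,\ 1120,\ 0011\\
k=4:& 0011,\ 0111,\ 1111,\ 0122,\ 1122,\ 1222
\end{array}
\]
Hence the following crossings, in which a chamber is denoted by its black nodes, have $c\geq2$:
\begin{gather*}
[14]\overset{4}{\to}[134]\overset{1}{\to}[1234]\overset{3}{\to}[123]\overset{2}{\to}[2],\qquad [124]\overset{4}{\to}[1234],\\
[13]\overset{1}{\to}[123],\qquad [34]\overset{4}{\to}[4],\qquad [23]\overset{2}{\to}[12]\overset{1}{\to}[1],\qquad [234]\overset{4}{\leftrightarrow}[24].
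\end{gather*}
It remains to get from $[24]$ to $[23]$. Since crossings pull back under finite maps, we may replace $Y$ by the normalization of its image. In $[24]$ the root $\alpha_3$ is compact, so by Lemma~\ref{fibers} the $\alpha_3$-lines make $Y$ a $\PP^1$-bundle. After crossing $\alpha_4$ the third simple root is $\mu=\alpha_3+\alpha_4$. The bundle $L_{-\mu}$ has degree $-1$ on the fibers of $Y$, so $H^1(Y,L_{-\mu})=0$ and a $\mu$-splitting exists. Since $c(\mu)=1$, Theorem~\ref{crossing}(b) shows that it is a crossing to $[23]$.
\end{proof}

\section{The Hermitian case}\label{hermitian}

Here $G_0$ is of Hermitian type. The crossings will exhibit a maximal subvariety as a multivalued section of the vector bundle (\ref{bundle}), and condition (I) decides whether it has to be single-valued.\\

\noindent{\it Proof of Theorem~\ref{main} for Hermitian $G_0$ and nonexceptional $\Psi$.} Let $f:Y\to D_\Psi$ be the normalization of a maximal subvariety, and perform the crossings of \S\ref{sequences}. Let $\Psi_1$ be the final chamber. Its black node has coefficient one in the highest root, because $K$ is not semisimple. So $\fp:=\fs\cap\fb_{\Psi_1}$ is an irreducible summand of $\fs$, and $R=K\exp\fp$ contains $B_{\Psi_1}$. By Lemma~\ref{fibers} the image of the final map is a fiber $gR(z_{\Psi_1})$ of $Z\to G/R$.

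Lemma~\ref{back} applies to every crossing in the sequence. For $Sp(2n,\mathbb R)$ all crossed roots belong to $\fp$. In the other cases a crossed root is long. If it is $K$-dominant, it is thus the highest weight of a summand of $\fs$. After it is crossed, this whole summand lies in the Borel subalgebra. The crossing is then the last one and the summand is $\fp$.

Replacing $f$ by $g^{-1}f$, we obtain $f(Y)\subset N:=R(z_\Psi)$. We regard $f$ as a finite surjective map $\pi:Y\to C$ together with a section $\sigma$ of $\pi^*N$. An element $\exp v$, $v\in\fp$, acts on $N$ as translation by the section defined by $v$. We must show that $\sigma$ comes from such a section.

We may assume that $N$ has positive rank. Then the highest weight $\lambda$ of $\fp$ is in $\Psi$. Since (I) fails, for every simple root $\beta$ of $K$ the whole string $\lambda,\lambda-\beta,\dots,s_\beta\lambda$ is in $\Psi$. Dividing by the other root spaces gives quotient bundles
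\[
N\longrightarrow N_\beta\longrightarrow L_\lambda .
\]
Let $\sigma_\beta$ and $\sigma_\lambda$ be the images of $\sigma$. The fiber of $N_\beta$ is an irreducible module of the minimal parabolic subgroup of $K$ associated to $\beta$. So on a $\beta$-line $\ell$ the bundle $N_\beta$ is trivial, and $H^0(\ell,N_\beta)\cong H^0(\ell,L_\lambda)$. Each irreducible component of $\pi^{-1}(\ell)$ is a compact curve mapping onto $\ell$, and $\sigma_\beta$ is constant on it. Therefore the image $Y_\lambda\subset L_\lambda$ of $\sigma_\lambda$ is, over every such line $\ell$, a union of sections.

Outside a hypersurface $\Delta\subset C$ the map $Y_\lambda\to C$ is a connected unramified covering. Every component of $\Delta$ has positive degree on the $\beta$-lines for some $\beta$, and a general $\beta$-line meets it transversally. By the preceding paragraph the monodromy around this component is trivial. As $C$ is simply connected, the covering has degree one. Thus $\sigma_\lambda$ is pulled back from $H^0(C,L_\lambda)=\fp$.

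After a translation by an element of $\exp\fp$ we have $\sigma_\lambda=0$, and then $\sigma_\beta=0$ for all $\beta$. So $\sigma$ is a section of the subbundle of $N$ whose weights lie outside the above strings. None of these weights is $K$-dominant. Indeed, $\fp$ has a dominant weight other than $\lambda$ only in types $C_n$ and $B_n$. In type $C_n$ it is $\lambda-\beta$, which is in a string. In type $B_n$ it is the short root of $\fp$. This root is not in $\Psi_1$, and hence not in $\Psi$, because no short root was crossed. By (\ref{nosections}) we conclude that $\sigma=0$. \qed

\begin{proposition}\label{caseI}
In case {\rm(I)} there are maximal subvarieties of every degree.
\end{proposition}
\begin{proof}
Let $\fp$ be the summand with highest weight $\lambda$ and let $N$ be the bundle (\ref{bundle}). Choose a weight $\varpi$ with $\langle\varpi,\gamma^\vee\rangle=\delta_{\beta\gamma}$ for the simple roots $\gamma$ of $K$, and let $E$ be the irreducible $K$-module with highest weight $\lambda-\varpi$. Over the nilradical of $\fb_K$ it is generated by one vector $v$, with defining relations
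\[
e_{-\gamma}^{\langle\lambda-\varpi,\gamma^\vee\rangle+1}v=0.
\]
Since $s_\beta\lambda\notin\Psi$, the highest weight vector of $\fp/(\fp\cap\fb_\Psi)$ satisfies these relations. We obtain a surjection $E\otimes L_\varpi\to N$, and hence a nonzero bundle map $j:L_\varpi\to N$. For a general section $s$ of $L_{m\varpi}$ the variety $j(\{u\in L_\varpi:u^m=s\})$ is irreducible and has degree $m$ over $C$. If $s$ is small it lies in $D_\Psi$.
\end{proof}

The other exceptional cases are treated in \S\ref{exceptions}, whether or not $G_0$ is Hermitian.

\section{Non-Hermitian case}\label{nonhermitian}

Assume that $G_0$ is not Hermitian and that $G$ is not of type $G_2$. We first study a chamber with a single black node $\mu$. Let $\g=\bigoplus\g(j)$ be the grading by the coefficient $n_\mu$ of $\mu$. Its even part is $\fk$, and $\g(2)\neq0$.

There is a connected subdiagram $S\ni\mu$ whose highest root $\beta$ is long and satisfies
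\begin{equation}\label{contact}
\langle\alpha,\beta^\vee\rangle=n_\mu(\alpha)\quad\text{for all roots $\alpha$ of }G_S.
\end{equation}
For $\mu=\alpha_k$ its nodes are as follows.
\begin{itemize}
\item Types $B_n$, $D_n$: $\{k-1,\dots,n\}$. Type $C_n$: $\{k,\dots,n\}$.
\item Type $F_4$: $\{1,2,3,4\}$, $\{1,2,3\}$, $\{2,3\}$, $\{2,3,4\}$ for $k=1,2,3,4$.
\item Type $E_n$: $\{1,\dots,8-k\}$ for $k\leq3$, $\{2,\dots,k+1\}$ for $4\leq k<n$, and all nodes for $k=n=8$.
\end{itemize}
The root $\beta$ is the lowest root of $\g(2)$. Hence the simple roots of $K$ are $\beta$ and the elements of $\Pi\setminus\{\mu\}$. We have $S=\Pi$ exactly in case (II).

\subsection{Twistor fibers}

The fibers of $p_S|D_\Psi$ are exceptional domains. Nevertheless only translates of their base cycles occur as fibers of a maximal subvariety. The proof compares the span of tangent directions of rational curves with the symbol algebra of an invariant distribution, an idea used by Hwang and Mok in \cite{HwM}.

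\begin{lemma}\label{twistor}
If $S\neq\Pi$ and $Y\subset D_\Psi$ is maximal, then every irreducible component of every fiber of $p_S|Y$ is a $G$-translate of $K_S(z_\Psi)$.
\end{lemma}
\begin{proof}
Choose a node $\gamma\notin S$ adjacent to $S$. Passing to a component of a fiber of $p_{S\cup\{\gamma\}}$, we may assume by Lemma~\ref{fibers} that $\Pi=S\cup\{\gamma\}$.

Let $A\subset\PP(\g_S)$ be the $G_S$-orbit of $[e_{-\beta}]$, and let $D_A\subset A$ be its orbit under $G_0\cap G_S$. The domain $D_A$ has compact isotropy, and its base cycle is the conic $A_\beta$, the orbit of the $SL_2$ associated to $\beta$. Move a given fiber of $p_S|Y$ into $G_S(z_\Psi)$ by an element of $G_0$. By Lemma~\ref{fibers} it is then the full preimage of a compact curve $\Sigma\subset D_A$. We must show that each irreducible component $\Sigma_1$ of $\Sigma$ is a $G_S$-translate of $A_\beta$.

\emph{Step 1. Some pair of points of $\Sigma_1$ is $G_S$-conjugate to $([e_{-\beta}],[e_\beta])$.} By the Bruhat decomposition this means that the Killing form $\kappa$ does not vanish identically on $\Sigma_1\times\Sigma_1$. Suppose that it does. Then $\kappa(\dot a,\dot a)=0$ for every local holomorphic lift $a(t)\in\g_S$ of $\Sigma_1$. Using $G_0\cap G_S$, assume that $a=e_{-\beta}$ at a given point. There
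\[
\dot a\in[\g_S,e_{-\beta}]=\CC e_{-\beta}\oplus\g_S(-1)\oplus\CC\beta^\vee,
\]
and $\kappa(\dot a,\dot a)=0$ says that the last component is zero. The $G_0$-invariant Hermitian form $h$ on $\g$ which is positive on $\fk$ is negative on $\g_S(-1)\subset\fs$. So $i\partial\bar\partial\log h(a,a)\leq0$ on $\Sigma_1$. This is impossible, since this form represents a positive multiple of the hyperplane class.

\emph{Step 2. A bound on spans.} Identify the tangent space of $G/P_S$ with the nilpotent algebra $\fu=\bigoplus_{j\geq1}\fu^j$, graded by the coefficient of $\gamma$. We have $\langle\gamma,\beta^\vee\rangle=-1$. By (\ref{contact}), $\fu^1=U_0\oplus U_1\oplus U_2$, where $U_i:=\fu^1\cap\g(i)$ is the eigenspace of $\beta^\vee$ with eigenvalue $i-1$. For $a\in A$ put $U(a):=[a,\fu^1]$. Then $U([e_{-\beta}])=U_0$ and $U([e_\beta])=U_2$. Since $\gamma$ is the only simple root of $K$ which is not a root of $G_S$, the space $U_0\oplus U_2=\fu^1\cap\fk$ generates the Lie algebra $\fu\cap\fk$. The dimension of this algebra is $\dim p_S(Y)$.

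The root $\gamma$ is compact, so $Y$ is a union of $\gamma$-lines. Consider the $\gamma$-lines through the points over a given $a\in\Sigma$. The tangents of their images in $G/P_S$ span $U(a)$, because $U_0$ is an irreducible $G_{S\setminus\{\mu\}}$-module containing $\g_\gamma$. Hence $E:=\sum_{a\in\Sigma}U(a)$ is tangent to $p_S(Y)$.

The spaces $\fu^1\oplus\dots\oplus\fu^j$ define an invariant filtration of the tangent bundle of $G/P_S$, and the bracket of vector fields induces the bracket of $\fu$ on the associated graded bundle. Vector fields tangent to $p_S(Y)$ are closed under brackets. So at a general point of $p_S(Y)$ the graded tangent space is a subalgebra of $\fu$ of dimension $\dim(\fu\cap\fk)$ which contains $E$. By Step 1, $E$ contains a conjugate of $U_0\oplus U_2$, and this already generates a subalgebra of that dimension. Therefore $\dim E=2\dim U_0$ for the general fiber.

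Now consider the Stein factorization of $p_S$ on the normalization of $Y$. It is equidimensional with normal base, hence open. So three points in an irreducible component of any fiber are limits of triples in general fibers. It follows that for every $\Sigma_1$ and all $a,a',a''\in\Sigma_1$,
\begin{equation}\label{span}
\dim\big(U(a)+U(a')+U(a'')\big)\leq2\dim U_0 .
\end{equation}

\emph{Step 3.} Translate $\Sigma_1$ so that it contains $a=[e_{-\beta}]$ and $a'=[e_\beta]$. Its general point is $a''=\exp(x+te_\beta)a$ with $x\in\g_S(1)$. By (\ref{span}), $\exp(x+te_\beta)U_0\subset U_0\oplus U_2$, which means that $[x,U_0]=0$. The annihilator of $U_0$ is a submodule of the irreducible $G_{S\setminus\{\mu\}}$-module $\g_S(1)$. It does not contain $\g_\mu$, because the sum of the simple roots on the path from $\gamma$ to $\mu$ is a root. So $x=0$ and $\Sigma_1=A_\beta$.
\end{proof}

\begin{lemma}\label{vanishing}
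Let $S\neq\Pi$ and let $Y$ be the normalization of a maximal subvariety. If $\langle\alpha,\beta^\vee\rangle=1$, then $H^1(Y,L_{-\alpha})=0$.
\end{lemma}
\begin{proof}
Let $Y\to W$ be the Stein factorization of the map to $G/P_S$. By Lemma~\ref{twistor} its general fiber is isomorphic to $K_S(z_\Psi)$. There $L_{-\alpha}$ has degree $-1$ on the $\beta$-lines and so has no cohomology. An affine bundle modeled on $L_{-\alpha}$ therefore has a section over the preimage of a Zariski open dense subset of $W$. In local trivializations of the affine bundle this is given by rational sections $\sigma_i$ of $L_{-\alpha}$ with regular differences. We show that they have no poles.

By equidimensionality a polar divisor would map onto a prime divisor $W_1\subset W$. Let $u$ be an equation of $W_1$ near a general point. Let the $E_k$ be the prime divisors of $Y$ over $W_1$, let $m_k$ be the order of $u$ along $E_k$, and let $n_k$ be the pole order of the $\sigma_i$. Choose $k$ with $n_k/m_k>0$ maximal. Since $Y$ is normal, the sections $u^{n_k}\sigma_i^{m_k}$ are regular over a neighborhood of our point. Their restrictions to $E_k$ patch to a nonzero section of $L_{-m_k\alpha}$. But by Lemma~\ref{twistor} all fibers are covered by curves on which this bundle has negative degree, a contradiction.
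\end{proof}

\subsection{Reduction of the structure group}

\begin{proposition}\label{single}
Let $\mu$ be the only black node of $\Psi$ and let $f:Y\to D_\Psi$ be a maximal map. If $S\neq\Pi$, or if $f$ has a $\mu$-splitting, then $f(Y)$ is a translate of $C_0$.
\end{proposition}
\begin{proof}
The trace shows that pullback by a finite surjective map of normal varieties is injective on the cohomology of line bundles. The condition $e_\mu(f)=0$ is thus preserved if we replace $Y$ by the normalization of $f(Y)$, and we do so. Put $P:=P_{\Pi\setminus\{\mu\}}$. By Lemma~\ref{fibers}, $Y$ is the pullback of the bundle $Z\to G/P$ to the normalization $\bar Y$ of its image.

It suffices to lift $\bar Y\to G/P$ to $G/(P\cap K)$. For then the induced map from $\bar Y$ to the affine variety $G/K$ is constant, say with value $gK$, and so $f(Y)\subset g(C_0)$.

For odd $j\geq1$ put $P^j:=(P\cap K)\exp\big(\bigoplus_{i\geq j}\g(-i)\big)$. These groups decrease from $P^1=P$ to $P\cap K$. The map $G/P^{j+2}\to G/P^j$ is an affine bundle modeled on the homogeneous vector bundle $E_j$ with irreducible fiber $\g(-j)$. The successive obstructions to lifting lie in $H^1(\bar Y,E_j)$. Let $\mu_j$ be the lowest root of $\g(j)$. By the Borel--Weil--Bott theorem on the fibers of $Y\to\bar Y$, projection to the highest weight space of $\g(-j)$ induces an isomorphism
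\begin{equation}\label{BW}
H^1(\bar Y,E_j)\cong H^1(Y,L_{-\mu_j}).
\end{equation}

If $\langle\mu_j,\beta\rangle$ were nonpositive, $\mu_j$ would be antidominant for the semisimple group $K$. It would then be a nonpositive combination of the simple roots of $K$, contrary to $j>0$. As $\beta$ is long, $\langle\mu_j,\beta^\vee\rangle=1$. For $S\neq\Pi$ all obstructions therefore vanish by Lemma~\ref{vanishing}.

For $S=\Pi$ only $j=1$ occurs, and $\mu_1=\mu$. On $Z$ the affine bundle in question has fiber $B_\Psi/(B_\Psi\cap P^3)$. This maps to the fiber $B_\Psi/(B_\Psi\cap B_{\Psi'})$ of the bundle of $\mu$-splittings by an affine map whose linear part is the projection $\g(-1)\to\g_{-\mu}$. So (\ref{BW}) takes the obstruction to $e_\mu(f)$, which is zero by assumption.
\end{proof}

\noindent{\it Proof of Theorem~\ref{main} for non-Hermitian $G_0$ and nonexceptional $\Psi$.} Apply Proposition~\ref{path} to the normalization of a maximal subvariety, and let $f_1$ be the final map. If its chamber has $S=\Pi$, then that chamber is exceptional, so at least one crossing has taken place. The preceding map is then a splitting of $f_1$ for the only black node. In every case Proposition~\ref{single} shows that the image of $f_1$ is a translate of the base cycle.

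Since $K$ is semisimple, a $K$-dominant root is a nonnegative combination of elements of $\Delta_c^+$. It lies in every chamber and is never crossed. Lemma~\ref{back} with $R=K$ now carries the conclusion back to the initial map. \qed

\subsection{The exceptional domains}\label{exceptions}

To complete the proof of Theorem~\ref{main} we exhibit, in cases (II), (III) and (IV), maximal subvarieties which are not translates. Case (I) is Proposition~\ref{caseI}.

In case (II), $D_\Psi$ is the preimage of a flag domain $D_A$ in the orbit $A\subset\PP(\g)$ of a highest root vector. Its base cycle is a rational curve on which the tangent bundle of $A$ has degree $e=2+\frac12\dim\fs>2$. This bundle is globally generated. So the space of maps $\PP^1\to A$ is smooth of dimension $me+\dim A$ at an $m$-fold cover of the base cycle. The maps whose image is a translate of the base cycle depend on at most $2m+1+\dim G$ parameters. For large $m$ there are thus other compact curves in $D_A$, and we take their preimages.

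In the remaining cases we use Kodaira's theorem (\cite{Ko}): if the normal bundle $\mathcal N$ of $C_0$ satisfies $H^1(\mathcal N)=0$, then $C_0$ moves in an effective family of dimension $h^0(\mathcal N)$. Translates account for at most $\dim\fs$ parameters. The bundle $\mathcal N$ is filtered by the $L_\alpha$ with $\alpha\in\Psi$ noncompact. It therefore suffices to check two things: that each such $\alpha$ is $K$-dominant or has degree $-1$ on some $\beta$-line, and that the dominant ones include the highest weights of $\fs$ and one more root.

In case (III) these roots are $e_i\pm e_j$ and $e_j$ with $i\leq t<j$. Both conditions hold, the additional dominant root being $e_{t+1}$. In case (IV), $\fs=S^3\CC^2\otimes\CC^2$ and there are three chambers, one of which is of type (II). In the other two the weights of $\mathcal N$ are $(3,1)$, $(1,1)$, $(3,-1)$ and one of $\pm(1,-1)$, and again both conditions hold. This proves Theorem~\ref{main}. \qed\\

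\noindent{\it Proof of Corollary~\ref{period}.} The group $G$ is simple except for $h=(1,2,1)$, where $q=0$ and there is nothing to prove. Refine the Hodge filtration to a full isotropic flag. The Hermitian form then attaches to $e_1,\dots,e_n$ a sequence of signs which consists of alternating blocks of lengths $h^{w,0},h^{w-1,1},\dots$, read up to the middle.

For odd $w$ we saw in \S\ref{sequences} that (I) holds exactly when $n\geq2$ and one sign occurs just once. No other exceptional domains arise, since (III) for $B_2=C_2$ is among these. This gives $(1,b,b,1)$, $(a,1,1,a)$ and $(a,1,b,b,1,a)$.

For even $w$, case (II) is $(2,b,2)$ and case (III) is $(a,b,1,b,a)$. The group is Hermitian for $(1,b,1)$, $(a,2,a)$ and $(a,1,b,1,a)$. The first of these is a bounded symmetric domain, for which (I) fails. For the other two the highest weights of $\fs$ are $e_1\pm e_{a+1}$. One of them is made negative by a simple reflection of $K$ only for $(2,2,2)$ and $(1,1,b,1,1)$. \qed

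\end{document}
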